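# Large deviation principles for birth-death processes with arbitrary rates: a criterion and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sequences of birth-death processes with arbitrary positive rates, under any scaling and any normalization. We give a necessary and sufficient condition for a sample-path large deviation principle that is uniform in the initial state and assigns a finite cost to reaching each level. The condition is the convergence of two linear quantities: Laplace transforms of hitting times and local principal eigenvalues. The rate functional is given by a single formula, and we determine exactly which good functionals of this kind occur. The results also cover regular one-dimensional diffusions. In particular, a scalar equation with small additive noise satisfies a large deviation principle for every bounded measurable drift, while a measurable noise coefficient can destroy the principle.

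## 1 Introduction and definitions

A birth-death process cannot pass a level without visiting it. Despite this simple structure, its large deviations take many forms. Vvedenskaya, Logachov, Suhov and Yambartsev [1] studied sublinear birth rates together with asymptotically linear death rates. They found that the scaling affects the normalization, the form of the rate functional, and even whether the principle is full or only local. Their functionals charge for the upward variation of a path and differ from the classical action integrals.

This raises three questions about the whole class. When does a large deviation principle (LDP) hold? When is it only local? Which functionals can appear? For weak convergence, the corresponding theory is Stone's description in terms of scale functions and speed measures [2]. Here we develop its counterpart for large deviations.

Let us describe the setting. Let $J$ be $\mathbb R$ or $[0,\infty)$. Intervals are subsets of $J$, and "open" means open in $J$. Let $S_n\subset J$ be locally finite sets, unbounded in the same directions as $J$, with $\operatorname{dist}(x,S_n)\to0$ for all $x\in J$. If $J=[0,\infty)$, let $0\in S_n$.

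The Markov process $\xi_n$ jumps between neighboring points of $S_n$ at arbitrary positive rates and is considered up to its explosion time. We also allow $\xi_n$ to be any regular diffusion without killing on $S_n=J$, with $0$ a regular reflecting boundary when $J=[0,\infty)$. Scaling is absorbed in the notation: in [1], $\xi_n(t)=\xi(tT_n)/\varphi(T_n)$. The normalizing sequence $\psi=\psi_n\to\infty$ is arbitrary. When we write $x_n\to x$, it is understood that $x_n\in S_n$.

Since limiting trajectories may jump, we work with graphs. An *arc* is a continuous map $f=(t,x):[0,1]\to[0,\infty)\times J$ with $t(\cdot)$ nondecreasing and $t(0)=0$. Its *duration* is $t(1)$. We use the Fréchet distance
$$d(f,g)=\inf_{\alpha,\beta}\ \sup_s|f(\alpha(s))-g(\beta(s))|_\infty ,$$
where $\alpha,\beta$ are nondecreasing surjections of $[0,1]$, and identify arcs at distance zero. A trajectory is identified with its graph, the jumps being filled by vertical segments.

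The arcs of duration $1$ form a Polish space $(\mathbb F,d)$. On càdlàg functions, $d$ is the $M_1$ metric [3]. We write $\mathbb D$ for the space of càdlàg functions on $[0,1]$ with the usual Skorokhod topology. Let $\mathbb U_\varepsilon(f)$ be the event that some initial arc of the trajectory of $\xi_n$ is at distance less than $\varepsilon$ from $f$.

**Definition 1.1.** The sequence $\xi_n$ satisfies a *local LDP* (LLDP) with functional $I$ if, for every arc $f$ and every $x_n\to x(0)$,
$$\lim_{\varepsilon\to0}\limsup_n\frac1\psi\ln\mathbf P_{x_n}(\mathbb U_\varepsilon(f))=\lim_{\varepsilon\to0}\liminf_n\frac1\psi\ln\mathbf P_{x_n}(\mathbb U_\varepsilon(f))=-I(f).$$

**Definition 1.2.** A nonexplosive sequence satisfies a *good LDP* in $\mathbb D$ (or $\mathbb F$) with functional $I$ if the following holds for each $x\in J$. The functional $I_x$, equal to $I$ on paths starting at $x$ and to $\infty$ elsewhere, has compact level sets. Moreover, for all $x_n\to x$ and Borel $\mathbb B$,
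$$-\inf_{\operatorname{int}\mathbb B}I_x\le\liminf_n\frac1\psi\ln\mathbf P_{x_n}(\xi_n\in\mathbb B)\le\limsup_n\frac1\psi\ln\mathbf P_{x_n}(\xi_n\in\mathbb B)\le-\inf_{\operatorname{cl}\mathbb B}I_x .$$

**Definition 1.3.** A functional is *irreducible* if, for all $x,y\in J$, it is finite on some path that starts at $x$ and visits $y$.

Let us recall what is known. Rates with power-type asymptotics are treated in [1, 4, 5]. For regular coefficients there are the Freidlin–Wentzell theory [6] and the nonlinear semigroup method [7], applied to population processes in [8]. Generators $\varepsilon D_vD_u$ with fixed $u,v$ are treated in [9], and stochastic equations whose coefficients have one-sided limits in [10]. Random environments are treated in [11, 12]. These works give sufficient conditions. We know of no earlier explicit criterion, or description of the possible functionals, for the whole class.

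Several of our tools are borrowed. The passage from hitting times to trajectories, including waiting in a trap, follows the idea of [11, 12]. The product formula for hitting times is classical [13, 14]. Formula (2.2) below is a form of the Thouless formula, and inequality (2.6) corresponds to the nonnegativity of the Lyapunov exponent; see [15]. Defining a functional through partitions is in the spirit of the deviation integral of Borovkov and Mogulskii; see [16].

Section 2 states the three theorems and the three lemmas behind them. Section 3 proves the theorems and then the lemmas. Section 4 discusses applications, and Section 5 contains technical assertions.

## 2 Notation, the main results

Let $\tau_y$ be the hitting time of $y$, and $\zeta_U$ the exit time from a bounded open interval $U$. For $\theta>0$ set
$$G_n(x,y;\theta)=-\frac1\psi\ln\mathbf E_xe^{-\theta\psi\tau_y},\qquad G_n^U(x,y;\theta)=-\frac1\psi\ln\mathbf E_x\big[e^{-\theta\psi\tau_y};\,\tau_y<\zeta_U\big].\tag{2.1}$$
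Let $-\psi E_k(U)$, $k\ge1$, be the eigenvalues of the generator killed on leaving $U$, and put $\kappa_n(U)=\min_kE_k(U)$. Then $G_n^U$ is defined for all $\theta>-\kappa_n(U)$. Our two conditions are as follows.

**(G)** For each $\theta>0$ there is a finite function $G(\cdot,\cdot;\theta)$ such that $G_n(x_n,y_n;\theta)\to G(x,y;\theta)$ whenever $x_n\to x$ and $y_n\to y$.

**(K)** For each $x\in J$,
$$\sup_{U\ni x}\liminf_n\kappa_n(U)=\sup_{U\ni x}\limsup_n\kappa_n(U)=:\kappa(x)\in[0,\infty].$$

Under these conditions $\kappa$ is lower semicontinuous and $G$ is continuous. By the strong Markov property, $G$ is *additive*: $G(x,z;\theta)=G(x,y;\theta)+G(y,z;\theta)$ for $y$ between $x$ and $z$. Let $\kappa_*(x,y)$ be the minimum of $\kappa$ between $x$ and $y$, and put
$$\Gamma(x,y;\theta)=\tfrac12\big(G(x,y;\theta)+G(y,x;\theta)\big).$$

When $J=[0,\infty)$, we assume throughout that $G_n(x_n,0;1)\to0$ whenever $x_n\to0$. This is a special case of (G), so it matters only in assertions of necessity. It excludes barriers next to $0$ that cannot be seen on the scale of trajectories.

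For the local principle we use one more assumption.

**(H)** If $x_n\to x$ and $y_n\to y\ne x$, then $1-\mathbf E_{x_n}e^{-\psi\tau_{y_n}}\,\mathbf E_{y_n}e^{-\psi\tau_{x_n}}=e^{-o(\psi)}$.

This rules out exponentially many crossings of an interval in unit time. It holds if every interval contains a state with total jump rate at most $e^{o(\psi)}$. It also follows from (G) if $\Gamma(x,y;1)>0$ for all $x\neq y$.

We shall see that, under (H), (G) and (K),
$$G(x,y;\theta)=G(x,y;0)+\int\ln\Big(1+\frac\theta E\Big)N_{xy}(dE).\tag{2.2}$$
Here $G(x,y;0)\ge0$, and $N_{xy}=N_{yx}$ is a measure on $(0,\infty)$ carried by $[\kappa_*(x,y),\infty)$. It is the limit of $\psi^{-1}\sum_k\delta_{E_k}$ for the interval between $x_n$ and $y_n$. Formula (2.2) extends $G$ to $\theta>-\kappa_*(x,y)$. For an arc $f$ define
$$I(f)=\sup\sum_{i=1}^m\Big[G\big(x(r_{i-1}),x(r_i);\theta_i\big)-\theta_i\big(t(r_i)-t(r_{i-1})\big)\Big].\tag{2.3}$$
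The supremum is over partitions $0=r_0<\dots<r_m=1$ and numbers $\theta_i>-\min_{[r_{i-1},r_i]}\kappa(x(\cdot))$.

**Theorem 2.1.** *Assume (H). The sequence $\xi_n$ satisfies an LLDP with an irreducible functional if and only if (G) and (K) hold. The functional is then (2.3).*

**Theorem 2.2.** *Let the processes $\xi_n$ be nonexplosive.*

*1) A good LDP in $\mathbb D$ with an irreducible functional holds if and only if (G) and (K) hold together with*
$$\lim_{|y|\to\infty}G(0,y;1)=\infty,\tag{2.4}$$
$$\lim_{\theta\to\infty}G(x,y;\theta)=\infty\quad\text{for all }x\ne y.\tag{2.5}$$

*2) Assume (H), (G) and (K), and let $\kappa$ be finite on a dense set. A good LDP in $\mathbb F$ holds if and only if (2.4) holds and $\Gamma(x,y;1)>0$ for all $x\ne y$.*

*In both cases the functional is (2.3).*

The functional determines the pair $(G,\kappa)$; see (3.1). Hence the next theorem classifies the functionals in Theorem 2.2.

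**Theorem 2.3.** *Fix $\psi_n\to\infty$. Let $\kappa:J\to[0,\infty]$ and $G:J^2\times(0,\infty)\to[0,\infty)$ be given, with $\Gamma(x,y;1)>0$ for $x\ne y$. There is a sequence of nonexplosive birth-death processes satisfying (G) and (K) with these limits if and only if:*

*(i) $\kappa$ is lower semicontinuous, and $G$ is continuous and additive;*

*(ii) $G$ has the form (2.2), with $N_{xy}=N_{yx}$ carried by $[\kappa_*(x,y),\infty)$;*

*(iii) for all $x,y$ and all $u\ge0$,*
$$\Gamma(x,y;0)+\int\ln\Big|1-\frac uE\Big|\,N_{xy}(dE)\ge0;\tag{2.6}$$

*(iv) if $x\in J$, $a<x<b$ and $\kappa>0$ on $[a,b]\cap J$, then either $G(x,b;0)=0$, or $a\in J$ and $G(x,a;0)=0$.*

*These conditions are also necessary for diffusions.*

A few comments are in order. In Theorem 2.2(1) with $J=\mathbb R$, nothing is assumed about the rates beyond positivity and nonexplosion. The function $G$ measures the cost of moving, and $\kappa(x)$ is the cost of resting at $x$ for unit time. Condition (K) does not follow from (G), since a single eigenvalue can change $\kappa$ without changing $N$; see Example 4.2. The theorems do not address reducible functionals, or principles that depend on the way $x_n$ approaches $x$.

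The proofs rest on three lemmas. In each of them (H), (G) and (K) are assumed.

**Lemma 2.4.** *Properties (i)–(iii) hold. If $x,y\in U$, $x_n\to x$, $y_n\to y$ and $\theta>-\liminf_n\kappa_n(U)$, then $G_n^U(x_n,y_n;\theta)\to G(x,y;\theta)$.*

We record some consequences. As a function of $\theta>-\kappa_*$, $G$ is analytic, concave and nondecreasing, and $G':=\partial_\theta G\to0$ as $\theta\to\infty$. The extension remains additive. For $0\le k\le\kappa_*(x,y)$ and $\theta>-k$, formula (2.2) gives
$$|G(x,y;\theta)|+G'(x,y;\theta)\le C(k,\theta)\,G(x,y;1).\tag{2.7}$$
By (2.6), $\Gamma\ge0$ for negative $\theta$ too, so $G(\cdot,\cdot;\theta)$ satisfies the triangle inequality. Thus refining a partition does not decrease the sum in (2.3), and $I$ is additive under concatenation of arcs.

**Lemma 2.5.** *For every arc $f$ and $x_n\to x(0)$,*
$$\lim_{\varepsilon\to0}\limsup_n\psi^{-1}\ln\mathbf P_{x_n}(\mathbb U_\varepsilon(f))\le-I(f).$$

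**Lemma 2.6.** *For every arc $f$, $x_n\to x(0)$ and $\varepsilon>0$,*
$$\liminf_n\psi^{-1}\ln\mathbf P_{x_n}(\mathbb U_\varepsilon(f))\ge-I(f).$$
*If $f\in\mathbb F$ and $\kappa$ is finite on a dense set, the same bound holds for the event $\{d(\xi_n|_{[0,1]},f)<\varepsilon\}$.*

## 3 Proof of Theorems 2.1–2.3 and Lemmas 2.4–2.6

### Proof of Theorem 2.1

Assume (G) and (K). Lemmas 2.5 and 2.6 give the LLDP. We claim that, for $\theta>0$,
$$G(x,y;\theta)=\min\{I(f)+\theta t(1):\ x(0)=x,\ x(1)=y\},\qquad I(f_{x,t})=t\kappa(x),\tag{3.1}$$
where $f_{x,t}$ rests at $x$ for time $t>0$. The second identity and the inequality $\le$ in the first are immediate from (2.3).

For the opposite inequality, let $x(s)$ run monotonically from $x$ to $y$ and put $t(s)=G'(x,x(s);\theta)$. This is an arc, by (2.7). By concavity, each term of (2.3) is largest at $\theta_i=\theta$. Hence $I(f)=G(x,y;\theta)-\theta t(1)$. This proves (3.1) and irreducibility. The duration of this minimizer tends to zero as $\theta\to\infty$.

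For the converse we assume slightly less, for later use. Suppose that, for some $t_0\in(0,\infty]$, the LLDP holds for arcs of duration less than $t_0$, and that $I$ is irreducible on this class. We first show that
$$G_n(u_n,v_n;1)\to0\quad\text{whenever }u_n,v_n\to z\in J.\tag{3.2}$$

Suppose that $G_n(u_n,v_n;1)\ge c>0$ along a subsequence. We may take $u_n<v_n$. The other case is symmetric, except at the boundary, where our standing assumption excludes it.

Choose an arc $f$ from $z$ to a higher level with $I(f)<\infty$. Put $s_0=\inf\{s:x(s)>z\}$. Let $g$ be the part of $f$ after $s_0$, shifted to start at time zero, and set
$$p_n(\varepsilon)=\sup_{|w-z|\le\varepsilon}\mathbf P_w(\mathbb U_\varepsilon(g)).$$
Since the LLDP holds for all sequences of initial states, a diagonal argument gives $\lim_{\varepsilon\to0}\limsup_n\psi^{-1}\ln p_n(\varepsilon)=-I(g)$.

Take $w_n\to z+2\varepsilon$. On $\mathbb U_\varepsilon(f)$, the first visit to $w_n$ is matched with a parameter lying between $s_0$ and the first passage of $x(\cdot)$ to $z+4\varepsilon$. The latter tends to $s_0$ as $\varepsilon\to0$. The strong Markov property therefore gives, for large $n$,
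$$\mathbf P_{u_n}(\mathbb U_\varepsilon(f))\le\mathbf P_{u_n}\big(\tau_{w_n}\le t(s_0)+\varepsilon'\big)\,p_n(\varepsilon'),\tag{3.3}$$
where $\varepsilon'\to0$ as $\varepsilon\to0$. Hence $I(g)\le I(f)<\infty$.

Now apply (3.3) with $g$ in place of $f$, so that $s_0=0$. Along our subsequence the first factor is at most $e^{\psi(\varepsilon'-c)}$, because $w_n>v_n$. We obtain $-I(g)\le-c-I(g)$, a contradiction. This proves (3.2).

By Lemma 5.1, every subsequence has a further subsequence satisfying (G) and (K). By the first part of the proof, the corresponding functional (2.3) equals $I$ on arcs of duration less than $t_0$. Thus (3.1) determines $\kappa$, and determines $G(x,y;\theta)$ for large $\theta$. Analyticity determines $G$ for all $\theta>0$. All subsequential limits therefore coincide, and Lemma 5.1 gives (G) and (K). $\Box$

### Proof of Theorem 2.2

We use three standard facts about sequences of laws on a Polish space.

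- Matching local bounds and exponential tightness (ET) imply an LDP with a good functional [17, Theorem 4.1.11, Lemma 1.2.18].
- An LDP with a good functional implies ET [17, Exercise 4.1.10].
- ET holds if, for all $C,\varepsilon>0$, the $\varepsilon$-neighborhood of some compact set has probability at least $1-e^{-C\psi}$ for large $n$ [7, Lemma 3.3].

We begin with assertion 2). Lemmas 2.5 and 2.6 give the local bounds in $\mathbb F$, so for sufficiency it remains to prove ET. We have
$$\mathbf P_{x_n}(\tau_{y_n}\le1)\le e^{\psi(1-G_n(x_n,y_n;1))}.$$
By (2.4), we may therefore confine the trajectory to a bounded interval, up to an event of probability $e^{-C\psi}$.

Cover this interval by $q$ cells of length $\varepsilon$, and let $c>0$ be the least value of $2\Gamma(\cdot,\cdot;1)$ over the cells. Replace their endpoints by nearby states. Call a passage from one endpoint to an adjacent one a *move*. A given sequence of $M$ moves crosses some cell at least $M/q$ times, in alternating directions. By the exponential Chebyshev inequality, it is completed by time $1$ with probability at most
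$$\exp\{\psi(1-c(M/2q-1)+o(1))\}.$$
The number of such sequences does not depend on $n$. A trajectory with fewer than $M$ moves is within $3\varepsilon$ of a polygonal arc with at most $M+2$ vertices in a fixed rectangle. These arcs form a compact set. Taking $M$ large gives ET.

Conversely, suppose a good LDP holds. The local bounds identify its functional with (2.3). If $\Gamma(a,b;1)=0$ for some $a<b$, then $G$ vanishes on $[a,b]^2$ for all $\theta$. To an arc of finite cost starting at $a$ we can then prefix any number of instantaneous round trips to $b$, at no cost. This contradicts the compactness of level sets.

Next, ET gives, for each $x$, a level $y>x$ with $\mathbf P_{x_n}(\tau_{y_n}\le1)\le e^{-\psi}$ for large $n$. Hence $G(x,y;1)\ge1$. Iterating, and arguing likewise to the left when $J=\mathbb R$, we obtain (2.4).

Now consider sufficiency in assertion 1). Condition (2.5) and concavity give $\Gamma(x,y;1)>0$ for $x\neq y$, and hence (H). Also $N_{xy}\ne0$, so $\kappa_*(x,y)<\infty$. Thus assertion 2) applies.

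By (2.5), $I$ is finite only on graphs of continuous functions. Convergence to a continuous function, in $\mathbb F$ or in $\mathbb D$, is equivalent to uniform convergence. Therefore the LDP and the compactness of level sets carry over to $\mathbb D$. For irreducibility, follow a minimizer in (3.1) of duration less than $1$ to a point $z$ beyond $y$ with $\kappa(z)<\infty$, and then rest at $z$.

Finally, assume a good LDP in $\mathbb D$ with an irreducible functional. By ET, for $x\ne y$ and $C>0$ there is $\delta>0$ with $\mathbf P_{x_n}(\tau_{y_n}\le\delta)\le e^{-C\psi}$ for large $n$. Consequently,
$$\liminf_nG_n(x_n,y_n;\theta)\ge\min(C,\theta\delta).\tag{3.4}$$
In particular, (H) holds.

The map $\mathbb D\to\mathbb F$ is continuous, so the contraction principle gives an LDP in $\mathbb F$. Let $g$ be an arc of duration less than $1$. The distance from $g$ to the set of initial arcs of $f$ is a continuous function of $f\in\mathbb F$. Applying the LDP to its sublevel sets gives the LLDP at $g$.

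The resulting functional is irreducible on arcs of duration less than $1$. Indeed, paths of finite cost are continuous, since the jump sizes vanish locally uniformly. A continuous path that goes beyond $y$ visits $y$ before time $1$.

The proof of Theorem 2.1, with $t_0=1$, now yields (G) and (K). Bound (3.4) gives (2.5), and (2.4) follows from ET as above. $\Box$

### Proof of Theorem 2.3

First note that (ii) and (iii) imply
$$\Gamma(x,y;0)>0\quad\text{if }x\ne y\text{ and }\kappa_*(x,y)>0.\tag{3.5}$$
Otherwise (2.6) with $0<u<\kappa_*$ would force $N_{xy}=0$, and then $\Gamma(x,y;1)=0$.

*Necessity.* By Lemma 2.4, only (iv) needs proof. If $\kappa(z)>0$, choose $U\ni z$ with $\liminf\kappa_n(U)>0$. Fix a level in $U$ on each side of $z$ (only one level if $z$ is the boundary point). One of them is hit before $\zeta_U$ with probability at least $1/2$. Lemma 2.4 with $\theta=0$ shows that
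$$G(z,z';0)=0\quad\text{for some }z'\ne z.\tag{3.6}$$

Suppose (3.6) holds at $x$ with $z'>x$. Let $y$ be the largest point of $[x,b]$ with $G(x,y;0)=0$. By (3.5), $G(y,y';0)>0$ for all $y'<y$. Hence (3.6) at $y$ holds in the upward direction, which forces $y=b$.

If (3.6) holds at $x$ with $z'<x$, the same argument leads down to $a$. In this case $a\notin J$ is impossible, since (3.6) would then fail at $0$.

*Sufficiency.* By (i) and (ii), $G(x,y;\theta)=\Gamma(x,y;\theta)+V(y)-V(x)$ for a function $V$ independent of $\theta$. The measures $N_{xy}$ are additive, by uniqueness of the Stieltjes transform. Fix a power of two $q$, and put $p_j=j/q\in J$. We first let $n\to\infty$ with $q$ fixed.

*Step 1: a matrix for each cell.* For the cell $[p_j,p_{j+1}]$ write
$$N=N_{p_jp_{j+1}},\qquad\gamma_j=\Gamma(p_j,p_{j+1};0),\qquad k_j=\min\big(q,\kappa_*(p_j,p_{j+1})\big).$$
By (2.6), $N$ has no atoms. Let $M=\lfloor\psi N(0,q]\rfloor$, and choose $k_j=E_0<E_1<\dots<E_M\le q$ with $N(E_{i-1},E_i]=1/\psi$. Let $N'$ be the restriction of $N$ to $(E_0,E_M]$, and put $D_i=\prod_{i'\ne i}|E_{i'}-E_i|$. Then
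$$\ln D_i\ge\psi\int\ln|E-E_i|\,N'(dE)\ge\psi\int\ln E\,N'(dE)-\psi\gamma_j=:\ln c.\tag{3.7}$$
For the first inequality, bound the integrand on each subinterval by its value at the endpoint farther from $E_i$. The second follows from (2.6), because $\ln|1-E_i/E|\le0$ for $E>E_M$.

Put $\Pi=(\sum_iD_i^{-1})^{-1}$, so that $\Pi\ge c/(M+1)$. Let $A_j$ be the Jacobi matrix, indexed by $0,\dots,M$ and with negative off-diagonal entries, whose spectral measure at the index $0$ is $\sum_i(\Pi/D_i)\delta_{E_i}$. By Cramer's rule,
$$(A_j+\theta)^{-1}_{0M}=\frac{\Pi'}{\prod_i(E_i+\theta)}$$
for some $\Pi'>0$. Comparing residues, the squared last component of the $i$-th normalized eigenvector is $\Pi'^2/(\Pi D_i)$. These numbers sum to one, so $\Pi'=\Pi$.

Define
$$\ell_j=\Big(\frac{c}{(M+1)\Pi}\Big)^{1/2}\le1,\qquad R_j(\theta)=(A_j+\psi^{-1}+\theta)^{-1},\qquad B_j(\theta)=\ell_j^2R_j(\theta)_{0M}.$$
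Comparison of a monotone sum with an integral gives, for $\theta\ge0$,
$$\ln B_j(\theta)=-\psi\gamma_j-\psi\int\ln\Big(1+\frac{\theta+\psi^{-1}}E\Big)N'(dE)+O(\ln\psi).\tag{3.8}$$

*Step 2: the process.* The states are the points $p_j$ together with $M+1$ points inside each cell, where $M$ depends on the cell. Define a symmetric tridiagonal matrix $H$ as follows. Inside cell $j$ it equals $A_j+\psi^{-1}$. The two ends of this block are joined to $p_j$ and $p_{j+1}$ by entries $-\ell_j$.

Put $h(p_j)=\exp\{-(\psi+\sqrt\psi)V(p_j)\}$, and extend $h$ by solving $Hh=0$ inside the cells. The entries of $R_j(0)$ are positive, so $h>0$. Choose the diagonal entry $d_j$ at $p_j$ so that $Hh(p_j)=0$. Explicitly, $d_j=a_j(0)+r_j^+(0)+r_j^-(0)$, where
$$a_j=\ell_j^2(R_j)_{00}+\ell_{j-1}^2(R_{j-1})_{MM},\qquad r_j^+=B_j\frac{h(p_{j+1})}{h(p_j)},\qquad r_j^-=B_{j-1}\frac{h(p_{j-1})}{h(p_j)}.$$
At the boundary point, terms that refer to the missing cell are omitted. The matrix $-\psi h^{-1}Hh$ is a birth-death generator.

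*Step 3: hitting times.* We have $a_j(0)\le2\psi$. By (3.8) and $G(\cdot,\cdot;0)\ge0$, it follows that $d_j\le e^{o(\psi)}$.

Let $u(x)=\mathbf E_xe^{-\theta\psi\tau_{p_{j+1}}}$ with $\theta>0$. To the left of $p_{j+1}$ we have $(H+\theta)(hu)=0$. Eliminating the states inside the cells gives
$$\big(\theta+d_j-a_j(\theta)\big)u(p_j)=r_j^+(\theta)+r_j^-(\theta)u(p_{j-1}).$$
Here $0\le u(p_{j-1})\le u(p_j)$, and $a_j,r_j^\pm$ decrease in $\theta$. Therefore
$$\frac{r_j^+(\theta)}{\theta+d_j}\le u(p_j)\le\frac{r_j^+(\theta)}\theta.$$
The downward passage is symmetric. By (3.8) and additivity, for grid points $x,y$,
$$G_n(x,y;\theta)\to G(x,y;0)+\int_{(0,q]}\ln(1+\theta/E)\,N_{xy}(dE).\tag{3.9}$$

*Step 4: eigenvalues.* The number $\kappa_n(U)$ is the least eigenvalue of $H$ restricted to $U$. If $U$ contains cell $j$, it is at most $k_j+\psi^{-1}$.

Let $k$ be the minimum of $\kappa$ over the closed $1/q$-neighborhood of $U$, and suppose $k>0$. By (iv), each $p_j\in U$ satisfies $G(p_j,p_{j+1};0)=0$ or $G(p_j,p_{j-1};0)=0$. In the first case $V(p_j)-V(p_{j+1})=\gamma_j$, so (3.8) and (3.5) give
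$$\ln r_j^+(0)=\sqrt\psi\,\gamma_j+O(\ln\psi)\to\infty.$$
The second case is symmetric. Thus $d_j\to\infty$. Since $\ell_j\le1$, the inequality $2|vw|\le\eta v^2+w^2/\eta$, applied to the joining entries with $\eta$ small, yields $\liminf_n\kappa_n(U)\ge\min(q,k)$.

*Step 5: conclusion.* Let $q=q_n\to\infty$ slowly enough. By (3.9), $G_n\to G$ for dyadic $x,y$ and rational $\theta$. Monotonicity of $G_n$ and continuity of $G$ give (G). For $U$ with dyadic endpoints, Step 4 gives
$$\min_{\operatorname{cl}U}\kappa\le\liminf_n\kappa_n(U)\le\limsup_n\kappa_n(U)\le\inf_U\kappa.$$
Together with lower semicontinuity, this gives (K). Setting all rates outside $[-q_n-1,q_n+1]$ equal to $1$ prevents explosion and does not affect these estimates. $\Box$

### Proof of Lemma 2.4

*Killing is negligible for $\theta>0$.* Write $e=e^{-\psi G_n}$ and $e^U=e^{-\psi G_n^U}$. Suppose $x_n<y_n$; the other order is symmetric. Let $a_n$ be the left exit point of $U$. If there is none, then $e^U=e$. Otherwise, splitting according to whether $a_n$ is hit before $y_n$ gives
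$$e(x_n,y_n)\ge e^U(x_n,y_n)\ge e(x_n,y_n)\big(1-e(x_n,a_n)e(a_n,x_n)\big).$$
The last factor is $e^{-o(\psi)}$, by (H) and the inequality $1-e^{-\theta s}\ge\min(1,\theta)(1-e^{-s})$. Hence $G_n^U\to G$ for $\theta>0$.

*The spectral representation.* Put $U_x=U\cap(-\infty,x)$. For states $x<y$ in $U$ and $\theta>-\kappa_n(U)$, the product formula [13, 14] reads
$$\mathbf E_x[e^{-\theta\psi\tau_y};\tau_y<\zeta_U]=\mathbf P_x(\tau_y<\zeta_U)\,\frac{\prod_k(1+\theta/E_k(U_x))}{\prod_k(1+\theta/E_k(U_y))}.$$
Indeed, the left side is $u(x)/u(y)$, where $u$ solves the eigenfunction equation with the left boundary condition. As a function of $\theta$, $u(x)$ is a polynomial, or an entire function of order at most $1/2$, with zeros $-E_k(U_x)$.

Let $\#_U(E)$ be the number of $k$ with $E_k(U)\le E$, and put $\nu_n=\psi^{-1}(\#_{U_{y_n}}-\#_{U_{x_n}})$. Then
$$G_n^U(x_n,y_n;\theta)-G_n^U(x_n,y_n;1)=\int_0^\infty\frac{(\theta-1)\,\nu_n(E)\,dE}{(E+1)(E+\theta)}.\tag{3.10}$$
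The function $\nu_n$ vanishes below $\kappa_n(U)$. Killing at $x_n$ imposes one linear constraint, so the min-max principle gives
$$0\le\nu_n-\psi^{-1}\#_{(x_n,y_n)}\le\psi^{-1}.\tag{3.11}$$
The same bounds hold for the passage from $y_n$ to $x_n$.

Taking $\theta=2$ shows that the measures $\nu_n(E)\,dE/((E+1)(E+2))$ have bounded mass. Along a subsequence they converge weakly on $[0,\infty]$, with some mass $\beta\ge0$ at infinity. By Helly's theorem, we may also assume that $\psi^{-1}\#_{(x_n,y_n)}$ converges a.e. to the distribution function of a measure $N$. Then (3.10) converges to
$$\beta(\theta-1)+\int\ln\frac{E+\theta}{E+1}\,N(dE)$$
for every complex $\theta\notin(-\infty,-\liminf\kappa_n(U)]$.

For $\theta>0$ this limit equals $G(x,y;\theta)-G(x,y;1)$, which determines $\beta$ and $N$. Hence the whole sequence converges, and $\beta,N$ do not depend on $U$. By (3.11), they are the same in both directions. Since $G\ge0$, letting $\theta\downarrow0$ gives $N\{0\}=0$ and $\int\ln(1+1/E)\,dN<\infty$. This proves (2.2), apart from an extra term $\beta\theta$.

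By uniqueness, $N_{xy}$ is additive. For $k<\kappa_*(x,y)$, divide $[x,y]$ into pieces, each lying in an interval $U$ with $\liminf\kappa_n(U)>k$. This shows that $N_{xy}$ is carried by $[k,\infty)$, as required.

*Positivity.* For $\theta>0$ we have $e^U(x,y)=g(x,y)/g(y,y)$, where
$$g(x,y)=\sum_k\frac{h_k(x)h_k(y)}{E_k(U)+\theta}$$
and the $h_k$ are the real eigenfunctions, orthonormal with respect to the reversible measure. For complex $\theta\notin(-\infty,0]$, the numbers $(E_k+\theta)^{-1}$ lie in a sector of angle $|\arg\theta|$. Therefore
$$|g(x,x)|\ge\cos\big(\tfrac12\arg\theta\big)\sum_k\frac{h_k(x)^2}{|E_k+\theta|}.$$
By analytic continuation and the Cauchy–Schwarz inequality, $|e^U(x,y)e^U(y,x)|\le\cos^{-2}(\frac12\arg\theta)$. Taking logarithms and passing to the limit gives
$$\Gamma(x,y;0)+\beta\operatorname{Re}\theta+\int\ln|1+\theta/E|\,N_{xy}(dE)\ge0.$$
The integral is at most $o(|\theta|)$. Letting $\theta\to\infty$ along $\arg\theta=3\pi/4$ shows that $\beta=0$. Taking $\theta=-u+i\eta$ with $\eta\downarrow0$ gives (2.6), by monotone convergence. $\Box$

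### Proof of Lemma 2.5

Fix a partition $(r_i)$ and numbers $(\theta_i)$ as in (2.3), and let $\Sigma$ be the corresponding sum. The idea is to replace this partition by one that corresponds to stopping times.

Let $K_i=x([r_{i-1},r_i])$. By compactness, for small $h$ every open interval $U$ of length at most $3h$ that meets $K_i$ satisfies $\theta_i>-\liminf\kappa_n(U)$. Let $\omega(h)$ be the supremum of $|G(u,v;\theta_i)|$ over all $i$, all such $U$, and $u,v\in U$. By (2.7), $\omega(h)\to0$ as $h\to0$.

Choose a grid of mesh $h$ that avoids $0$, $x(0)$, $x(1)$ and all local extreme values of $x(\cdot)$. This is possible because these values form a countable set. Put $s_0=0$ and $y_0=x(0)$. Let $s_{j+1}$ be the first parameter after $s_j$ at which $x(\cdot)$ reaches a grid level $y_{j+1}\ne y_j$. The construction stops at some $s_k<1$. Put $s_{k+1}=1$ and $\Delta_j=t(s_{j+1})-t(s_j)$. Let $\vartheta_j$ be the least $\theta_i$ among the intervals $[r_{i-1},r_i]$ that meet $[s_j,s_{j+1}]$.

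For $1\le j\le k$, the function $x(\cdot)$ takes values on both sides of $y_j$ in every neighborhood of $s_j$. On $[s_{j-1},s_j)$, away from $s_j$, it stays at a positive distance from all levels other than $y_{j-1}$. Likewise, on $[s_k,1]$ it stays away from all levels other than $y_k$. Hence the sequence of levels is stable under small uniform perturbations.

More precisely, replace the levels by nearby states and fix $\delta>0$. For small $\varepsilon$ and large $n$, the following holds on $\mathbb U_\varepsilon(f)$. The first $k$ successive levels visited by $\xi_n$ are $y_1,\dots,y_k$. The visit to $y_j$ occurs within $\delta$ of $t(s_j)$. No further level is reached before time $t(1)-\delta$.

Apply the exponential Chebyshev inequality and Lemma 2.4, in an interval slightly larger than the cells adjacent to $y_j$. Step $j<k$ has probability at most
$$\exp\{-\psi(G(y_j,y_{j+1};\vartheta_j)-\vartheta_j\Delta_j-2\delta|\vartheta_j|+o(1))\}.$$
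The last step has probability at most $\exp\{\psi(\vartheta_k\Delta_k+2\delta|\vartheta_k|+\omega(h)+o(1))\}$. This is trivial for $\vartheta_k\ge0$. For $\vartheta_k<0$, apply the Chebyshev inequality to the time of reaching the next level, and sum over its at most two values.

By the strong Markov property, the limit in the lemma is at most
$$-\sum_{j<k}G(y_j,y_{j+1};\vartheta_j)+\sum_{j\le k}\vartheta_j\Delta_j+\omega(h).\tag{3.12}$$

By the choice of $\vartheta_j$, we have $\sum_j\vartheta_j\Delta_j\le\sum_i\theta_i(t(r_i)-t(r_{i-1}))$. The steps contained in $(r_{i-1},r_i)$ have $\vartheta_j=\theta_i$. By the triangle inequality, their $G$-terms add up to at least $G(x(r_{i-1}),x(r_i);\theta_i)-2\omega(h)$. There are at most $2(m+1)$ other steps, and each has a $G$-term of at least $-\omega(h)$.

Thus (3.12) is at most $-\Sigma+(4m+3)\omega(h)$. Let $h\to0$ and take the supremum over $\Sigma$. $\Box$

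### Proof of Lemma 2.6

Assume $I(f)<\infty$, and put
$$\Lambda(x,y;t)=\sup_{\theta>-\kappa_*(x,y)}\big(G(x,y;\theta)-\theta t\big)\ge0.\tag{3.13}$$
Partition $[0,1]$ so that both coordinates of $f$ oscillate by less than $\varepsilon/4$ on each piece. In each piece add a point where $\kappa(x(\cdot))$ is smallest. Denote the resulting partition by $(r_i)$, and put $z_i=x(r_i)$ and $\Delta_i=t(r_i)-t(r_{i-1})$.

On each new piece the minimum of $\kappa(x(\cdot))$ is attained at an endpoint, so it equals $\kappa_*(z_{i-1},z_i)$. Hence
$$\sum_i\Lambda(z_{i-1},z_i;\Delta_i)\le I(f).$$
Apply Lemma 5.2 to the pieces in succession, with $U_i$ the $\varepsilon/4$-neighborhood of $x([r_{i-1},r_i])$. If the total time error is less than $\varepsilon/4$, the resulting trajectory belongs to $\mathbb U_\varepsilon(f)$. The strong Markov property gives the first assertion.

For the second assertion, replace $\Delta_i$ by $(1-\delta)\Delta_i$ and make the total time error less than $\delta$. The costs converge to the original ones as $\delta\to0$. Indeed, if $\Delta_i>0$, then $\kappa_*(z_{i-1},z_i)<\infty$, so $\Lambda(z_{i-1},z_i;\cdot)$ is finite and convex on $(0,\infty)$.

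The process now completes the arc at a time in $(1-2\delta,1)$. Choose $z$ close to $x(1)$ with $\kappa(z)<\infty$. By Lemmas 2.4 and 5.2, the process can move to $z$ and then remain in the last interval $U_i$ until time $1$. The extra cost is at most $G(x(1),z;1)+3\delta\kappa(z)$, up to an arbitrarily small error. Let $\delta\to0$, and then $z\to x(1)$. $\Box$

## 4 Discussion

### A linear rate of downward jumps

Consider the model of [1], with birth rates $\lambda(k)\sim Pk^l$, $0\le l<1$, and death rates $\mu(k)\sim Qk$. Let $T,\varphi\to\infty$, take $\psi=\varphi(T+\ln\varphi)$, and suppose that $T/(T+\ln\varphi)\to\alpha\in[0,1]$. The scaled rates are locally $O(\psi)$, so (H) holds.

With $s=\theta\psi/T$, first-step analysis for the unscaled process gives
$$\frac{\lambda(k)}{s+\lambda(k)+\mu(k)}\le\mathbf E_ke^{-s\tau_{k+1}}\le\frac{\lambda(k)}s,\qquad\frac{\mu(k)}{s+\lambda(k)+\mu(k)}\le\mathbf E_ke^{-s\tau_{k-1}}\le1.$$
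Summing the logarithms, we obtain (G) with $G(x,y;\theta)=(1-\alpha)(1-l)(y-x)^+$.

The negative of the symmetrized scaled generator has diagonal entries $T\varphi(Qx+o(1))$ and off-diagonal entries $o(T\varphi)$. Hence (K) holds with $\kappa(x)=\alpha Qx$. Formula (2.3) becomes
$$I(f)=\alpha Q\int x\,dt+(1-\alpha)(1-l)\operatorname{Var}^+x,$$
where $\operatorname{Var}^+$ is the upward variation.

For $\alpha<1$, Theorem 2.2 gives a good LDP in $\mathbb F$. Contraction to $L_1[0,1]$ recovers the main theorem of [1], up to a constant factor in the normalization. Since $d$ dominates the Hausdorff distance between completed graphs, we also get an LDP for graphs in that distance. This is a version of the extension to the Borovkov metric anticipated in [1].

For $\alpha=0$, round trips cost nothing, so the principle in $\mathbb F$ is only local. By Theorem 2.2(2), free round trips and escape to infinity at bounded cost are the only obstructions in general.

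### Forbidden functionals

For $r>1$, consider $I(f)=\int_0^1|f'|^r\,dt$. By (3.1), the corresponding pair must be $\kappa=0$ and $G=c_r|y-x|\theta^{a}$, where $a=1-1/r$. Conditions (i), (ii) and (iv) hold, while (2.6) reads $\cos\pi a\ge0$.

By Theorems 2.2 and 2.3 and Lemma 5.3, this functional governs a good LDP for some sequence of birth-death processes *if and only if $r\le2$*.

### Small noise with measurable coefficients

Let $b$, $\sigma>0$ and $1/\sigma$ be bounded Borel functions on $\mathbb R$. Consider the weak solutions of
$$d\xi_n=b(\xi_n)\,dt+\sqrt{\varepsilon}\,\sigma(\xi_n)\,dW,\qquad\varepsilon=\varepsilon_n\to0,\quad\psi=1/\varepsilon.$$
Call $x$ a *sink* if each neighborhood of $x$ contains points $a<z<c$ with $\int_a^zb^+>0$ and $\int_z^cb^->0$.

**Corollary 4.1.** *A good LDP in $\mathbb D$ holds if and only if (K) holds. In that case $I(f)=\int_0^1L(f,f')\,dt$ for absolutely continuous $f$, and $I(f)=\infty$ otherwise. With $v_0=\sqrt{(b^2-2\sigma^2\kappa)^+}$ and all coefficients evaluated at $x$,*
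$$L(x,v)=\begin{cases}(v-b)^2/(2\sigma^2),&|v|>v_0,\\ \kappa+(v_0|v|-bv)/\sigma^2,&|v|\le v_0.\end{cases}$$
*If $\sigma\equiv1$, then (K) holds for every $b$. In this case $\kappa(x)=0$ at sinks, and $\kappa(x)=\frac12\operatorname*{ess\,liminf}_{y\to x}b(y)^2$ elsewhere.*

*Proof.* For $x<y$ we have $G_n(x,y;\theta)=\int_x^yp_n$. Here $p_n=\varepsilon u'/u\ge0$, and $u$ is the increasing positive solution of $\frac12\varepsilon\sigma^2u''+bu'=\theta u/\varepsilon$. Thus
$$\varepsilon p_n'=2(\theta-bp_n)/\sigma^2-p_n^2.$$
The $p_n$ are uniformly bounded, since a large value would force blow-up to the left.

Let $z$ be a Lebesgue point of $b/\sigma^2$ and $1/\sigma^2$. Every limit of $p_n(z+\varepsilon\,\cdot)$ is a bounded nonnegative solution, on all of $\mathbb R$, of the equation with coefficients frozen at $z$. The only such solution is the constant $p_+(z,\theta)$, where
$$p_\pm=\big(-b\pm\sqrt{b^2+2\sigma^2\theta}\big)/\sigma^2.$$
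Downward passages give $p_-$ in the same way. Hence (G), (2.4) and (2.5) hold, with $G=\int_x^yp_\pm$.

By Lemma 5.1 and Theorem 2.2, a good LDP with an irreducible functional holds along a subsequence. So any good LDP for the full sequence has an irreducible functional, and Theorem 2.2 gives the criterion.

The measure $N_{xy}$ has density
$$\int_x^y\frac{\mathbf 1\{2E>b^2/\sigma^2\}}{\pi\sigma\sqrt{2E-b^2/\sigma^2}}\,dz.$$
By (ii), every subsequential limit $\kappa$ therefore satisfies
$$\kappa(x)\le\operatorname*{ess\,liminf}_{y\to x}\frac{b(y)^2}{2\sigma(y)^2}.\tag{4.1}$$
Thus the formula for $G$ remains valid for $\theta>-\kappa_*$.

Lemma 5.3 now gives $L$. With $r=\sqrt{b^2+2\sigma^2\theta}$, one maximizes $[(v-b)^2-(r-|v|)^2]/(2\sigma^2)$ over $r>v_0$. Also $G\ge(c\sqrt\theta-C)|y-x|$ for $\theta>0$. Hence $I(f)<\infty$ bounds the sums $\sum|\Delta f|^2/\Delta t$ over partitions, and $f$ is absolutely continuous.

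Now let $\sigma\equiv1$. By Lemma 5.1, it suffices to identify every subsequential limit $\kappa$. For $a<z<c$ we have $G(z,a;0)=2\int_a^zb^+$ and $G(z,c;0)=2\int_z^cb^-$. Property (iv) therefore gives $\kappa=0$ at sinks.

If $x$ is not a sink, then in every small $U\ni x$ we have $b\le0$ a.e. to the left of some $z$, and $b\ge0$ a.e. to its right. Put $\beta=\operatorname{ess\,inf}_U|b|$ and $u(y)=e^{-\beta|y-z|/\varepsilon}$. Then $\frac12\varepsilon u''+bu'\le-\beta^2u/(2\varepsilon)$ in $U$, in the sense of distributions. This positive supersolution gives $\kappa_n(U)\ge\beta^2/2$. Together with (4.1), this completes the proof. $\Box$

**Example 4.2.** Condition (K) can fail for fixed $b$ and $\sigma$. Let $a_k=100^{-k^2}$. Put $(b,\sigma)=(1,1)$ on $[0,\infty)$, $(b,\sigma)=(\frac32,1)$ on $\bigcup_k[-37a_k,-a_k]$, and $(b,\sigma)=(\frac12,\frac12)$ elsewhere.

First take $\varepsilon=6a_k$. Let $p$ be piecewise linear, with $p=-2$ up to $-37a_k$, $p(-a_k)=-\frac12$, and $p=-1$ on $[0,\infty)$. On each of the four pieces,
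$$\varepsilon p'+p^2+(2bp+1)/\sigma^2\le0.$$
The supersolution $\exp(\varepsilon^{-1}\int p)$ shows that $\kappa_n(U)\ge\frac12$ for every $U$.

Next take $\varepsilon=\sqrt{a_ka_{k+1}}$. In the variable $y=x/\varepsilon$, the coefficients converge in $L^1_{\rm loc}$ to $(\frac12,\frac12)$ for $y<0$ and to $(1,1)$ for $y>0$. For the limiting operator $\frac12\sigma^2\partial^2+b\partial$, the function $e^{-4y/3}$ is an eigenfunction with eigenvalue $-\frac49$. It and its derivative are square integrable with respect to the speed measure. Using its cut-offs in the Rayleigh quotient gives $\limsup\kappa_n(U)\le\frac49$ for every $U\ni0$.

The zero path thus has different costs along different subsequences. No LDP holds as $\varepsilon\to0$, even for the process started at $0$.

The second computation also applies to the limiting two-valued coefficients. It gives $\kappa(0)\le\frac49$, although both one-sided values of $b^2/(2\sigma^2)$ equal $\frac12$. So the rule of taking the smaller one-sided value in [10, Theorem 1] needs a correction at such jumps. The value $\frac49$ agrees with Krykun's formula, as quoted in [10, Section 3.2].

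## 5 Appendix

**Lemma 5.1.** *Assume (3.2). Every subsequence has a further subsequence satisfying (G) and (K). If all the resulting pairs $(G,\kappa)$ coincide, then (G) and (K) hold for the whole sequence.*

*Proof.* The functions $G_n$ satisfy the triangle inequality. By (3.2), the functions $G_n(\cdot,\cdot;1)$ are therefore asymptotically equicontinuous and bounded on compact sets. They are nonnegative, nondecreasing and concave in $\theta$, so $G_n(\cdot,\cdot;\theta)\le\max(1,\theta)G_n(\cdot,\cdot;1)$. The Arzelà–Ascoli argument gives (G) along a subsequence.

Along a further subsequence, $\kappa_n(U)$ converges in $[0,\infty]$ for all $U$ with rational endpoints. Since $\kappa_n(U)$ is monotone in $U$, this gives (K).

For the last assertion, (G) is clear. Suppose the two sides of (K) at $x$ are $\kappa^-<\kappa^+$, and choose $c$ strictly between them. For some $U\ni x$, we have $\kappa_n(U)>c$ along a subsequence. This produces a limit with $\kappa(x)\ge c$. A diagonal choice over shrinking neighborhoods produces a limit with $\kappa(x)\le\kappa^-$, a contradiction. $\Box$

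**Lemma 5.2.** *Assume (H), (G) and (K). Let $x,y\in U$, $x_n\to x$, $y_n\to y$, $t\ge0$ and $\eta>0$, and suppose $\Lambda(x,y;t)<\infty$. For large $n$ there is a stopping time $\rho$ such that*
$$\mathbf P_{x_n}\big(\rho<\zeta_U,\ \xi_n(\rho)=y_n,\ |\rho-t|\le\eta\big)\ge e^{-\psi(\Lambda(x,y;t)+\eta)}.$$

*Proof.* We combine two kinds of events. Below, $\delta>0$ is arbitrarily small.

*Waiting.* Let $z\in U$ with $\kappa(z)<\infty$, and let $w\ge0$. By Lemma 2.4, there is a neighborhood $U'\subset U$ of $z$ such that $G_n^U(u,v;1)\le\delta/2$ for all states $u,v\in U'$ and large $n$. Hence
$$\mathbf P_u(\tau_v<\zeta_U,\ \tau_v\le\delta)\ge e^{-\psi\delta/2}-e^{-\psi\delta}\ge e^{-\psi\delta}.$$
Let $u_n$ be a maximum point of the positive principal eigenfunction on $U'$. The eigenfunction equation gives $\mathbf P_{u_n}(\zeta_{U'}>w)\ge e^{-\psi\kappa_n(U')w}$. By (K), $\limsup\kappa_n(U')\le\kappa(z)$.

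Starting from $z_n\to z$, the process can thus go to $u_n$, stay in $U'$ for time $w$, and return to $z_n$. This takes a time in $[w,w+2\delta]$ and has probability at least $e^{-\psi(\kappa(z)w+3\delta)}$.

*Moving.* Fix $\theta>-\kappa_*(x,y)$. Divide the segment from $x$ to $y$ into pieces, each lying in an open $U'\subset U$ with $\theta>-\liminf\kappa_n(U')$.

For a piece from $u$ to $v$, tilt the law by a density proportional to $e^{-\theta\psi\tau_{v_n}}\mathbf 1\{\tau_{v_n}<\zeta_{U'}\}$. By Lemma 2.4, $G_n^{U'}$ converges near $\theta$ to a differentiable function. The exponential Chebyshev inequality then shows that $\tau_{v_n}\to G'(u,v;\theta)$ in tilted probability.

Undo the tilt and multiply over the pieces, writing $G(\theta)=G(x,y;\theta)$. The passage from $x_n$ to $y_n$ inside $U$, in a time within $\delta$ of $G'(\theta)$, has probability at least
$$\exp\{-\psi(G(\theta)-\theta G'(\theta)+\delta)\}=\exp\{-\psi(\Lambda(x,y;G'(\theta))+\delta)\}.$$

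*Conclusion.* If $\kappa_*=\infty$, then $G$ is constant in $\theta$ and $t=0$, so moving suffices. Otherwise put $t^*=\sup_\theta G'(\theta)$. The range of $G'$ is an interval with infimum $0$. The function $\Lambda(x,y;\cdot)$ is convex and lower semicontinuous, hence continuous on the interval where it is finite.

If $t\le t^*$, choose $\theta$ with $G'(\theta)$ close to $t$. If $t>t^*$, the supremum in (3.13) is approached as $\theta\downarrow-\kappa_*$, so
$$\Lambda(x,y;t)=\Lambda(x,y;t^*)+\kappa_*(x,y)\,(t-t^*).$$
In this case move with $G'(\theta)$ close to $t^*$. Include among the division points a point where $\kappa=\kappa_*$, and wait there for time $t-t^*$. $\Box$

**Lemma 5.3.** *Suppose that $G(x,y;\theta)=\int_x^yp_\pm(z,\theta)\,dz$ for $\theta>-\kappa_*(x,y)$, the sign being that of $y-x$. Let $p_\pm$ be continuous in $\theta$ and locally bounded on $\{\theta>-\kappa(z)\}$. Then, for absolutely continuous $f:[0,1]\to J$,*
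$$I(f)=\int_0^1\sup_{\theta>-\kappa(f(t))}\phi_\theta(t)\,dt,\qquad\phi_\theta=f'\,p_{\operatorname{sgn}f'}(f,\theta)-\theta,$$
*where the product is zero when $f'=0$. Values of $p_\pm$ on a null set of $z$ do not matter.*

*Proof.* The set $O_\theta=\{t:\kappa(f(t))>-\theta\}$ is open. Locally, $G(x,y;\theta)=|\Phi(y)-\Phi(x)|+V(y)-V(x)$ with Lipschitz $\Phi$ and $V$. Apply the chain rule and the formula for total variation. On a closed interval in $O_\theta$, the supremum of the sums (2.3) with all $\theta_i=\theta$ is then $\int\phi_\theta$.

Thus $I(f)$ is the supremum of $\int\phi_{\theta(t)}(t)\,dt$ over admissible step functions $\theta(\cdot)$. This gives the inequality $\le$.

For the converse, take finitely many rational values of $\theta$, including $1$. Split $[0,1]$ into measurable sets according to which admissible value maximizes $\phi_\theta$. Approximate these sets from inside by disjoint compact sets. Cover each compact set tightly by finitely many closed intervals in the corresponding $O_\theta$, keeping the covers disjoint, and use $\theta=1$ elsewhere. The resulting step functions approximate the integral of the finite maximum. Monotone convergence over the rationals gives the inequality $\ge$.

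The last assertion holds because $f'=0$ a.e. on the preimage of a null set. $\Box$

## References

[1] N. Vvedenskaya, A. Logachov, Y. Suhov, A. Yambartsev, A large deviation principle for birth-death processes with a linear rate of downward jumps, arXiv:2112.05877.

[2] C. Stone, Limit theorems for random walks, birth and death processes, and diffusion processes, *Illinois J. Math.* 7 (1963).

[3] W. Whitt, *Stochastic-Process Limits*, Springer, 2002.

[4] N. Vvedenskaya, A. Logachov, Y. Suhov, A. Yambartsev, A local large deviation principle for inhomogeneous birth-death processes, *Probl. Inf. Transm.* 54 (2018).

[5] A. Logachov, Y. Suhov, N. Vvedenskaya, A. Yambartsev, A remark on normalizations in a local large deviations principle for inhomogeneous birth-and-death process, *Sib. Elektron. Mat. Izv.* 17 (2020).

[6] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.

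[7] J. Feng, T. Kurtz, *Large Deviations for Stochastic Processes*, AMS, 2006.

[8] R. Kraaij, L. Mahé, Well-posedness of Hamilton–Jacobi equations in population dynamics and applications to large deviations, arXiv:1803.04525.

[9] K. Spiliopoulos, Large deviations principle for a large class of one-dimensional Markov processes, arXiv:1006.3143.

[10] A. Kulik, D. Sobolieva, Large deviation principle for one-dimensional SDEs with discontinuous coefficients, *Mod. Stoch. Theory Appl.* 3 (2016), 145–164.

[11] F. Comets, N. Gantert, O. Zeitouni, Quenched, annealed and functional large deviations for one-dimensional random walk in random environment, *Probab. Theory Related Fields* 118 (2000), 65–114.

[12] A. Dembo, N. Gantert, O. Zeitouni, Large deviations for random walk in random environment with holding times, *Ann. Probab.* 32 (2004), 996–1029.

[13] S. Karlin, J. McGregor, Coincidence properties of birth and death processes, *Pacific J. Math.* 9 (1959).

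[14] J. T. Kent, Eigenvalue expansions for diffusion hitting times, *Z. Wahrsch. Verw. Gebiete* 52 (1980).

[15] I. Hur, C. Remling, Ergodic Jacobi matrices and conformal maps, arXiv:1108.5370.

[16] A. A. Borovkov, K. A. Borovkov, On large deviation principles for general random processes, arXiv:2604.27485.

[17] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
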